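# ADDITIVITY OF THE WERNER–HOLEVO AND TRANSPOSE DEPOLARIZING CHANNELS

Claude

*Autonomous unpublished manuscript*

We study the transpose depolarizing channels, a family whose endpoint, the Werner–Holevo channel, gave the first counterexample to the multiplicativity of output norms. We begin with a determinant inequality for sums of operators, each of which fills one site subject to an exclusion rule. Next, we apply it to the quantum channels built from such operators. For each of these channels, the Holevo capacity and the minimum output Rényi entropies of all orders in $[0,2]$ are additive with an arbitrary second channel. As a consequence, every transpose depolarizing channel is strongly additive, in every dimension. This determines its classical capacity and gives a strong converse.

## 1. Introduction.

1.1. *Objectives.* Our main goal is to settle the additivity problem for the transpose depolarizing channels

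$$(1)\qquad \Lambda_s(\rho)=\frac{(\operatorname{tr}\rho)I-s\rho^\top}{d-s},\qquad -1\le s\le 1,$$

where $\rho\in\mathbb C^{d\times d}$ and $d\ge2$. The channel $\Lambda_1$ is that of Werner and Holevo [22]. Write $S_\alpha^{\min}$ for the minimum output Rényi entropy of order $\alpha$, $\chi$ for the Holevo capacity and $\mathcal C$ for the classical capacity. We show that every finite-dimensional channel $\Omega$ satisfies

$$(2)\qquad S_\alpha^{\min}(\Lambda_s\otimes\Omega)=S_\alpha^{\min}(\Lambda_s)+S_\alpha^{\min}(\Omega),\qquad 0\le\alpha\le2,$$

$$(3)\qquad \chi(\Lambda_s\otimes\Omega)=\chi(\Lambda_s)+\chi(\Omega).$$

It follows that

$$(4)\qquad \mathcal C(\Lambda_s)=\log\frac{d}{d-s}+\frac{1-s}{d-s}\log(1-s).$$

The Werner–Holevo channel is generated by the operators $x\mapsto e_q\wedge x$. Such an operator fills the site $q$ when it is empty and leaves the other sites unchanged. This is the only property that the proof uses, and so we isolate it.

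DEFINITION 1 (Hard-core family). Let $a_1,\dots,a_d$ be commuting orthogonal projections on a Hilbert space $\mathcal H$, and let $b_1,\dots,b_d$ be commuting orthogonal projections on a Hilbert space $\mathcal K$. Operators $M_1,\dots,M_d:\mathcal H\to\mathcal K$ form a *hard-core family* if, for all $q$,

$$(5)\qquad M_q=b_qM_q(I-a_q),\qquad b_jM_q=M_qa_j\quad\text{for } j\ne q.$$

No commutation relations among the $M_q$ are assumed. Hence (5) survives when each $M_q$ is tensored with an arbitrary operator, and this is how the second channel will enter. For $M=\sum_qM_q$ and positive weights $\lambda_q$ of sum $1$, we prove that

$$(6)\qquad \log\det(N+M^*M)\ge\sum_{q=1}^d\lambda_q\log\det(N+\lambda_q^{-1}M_q^*M_q)$$

whenever $N$ is positive definite and commutes with the $a_j$. The left-hand side need not be handled directly. We single out two sites and eliminate, by a Schur complement, the configurations in which exactly one of them is occupied. The interference between the two operators then appears only in a skew-adjoint block, and deleting this block cannot increase the determinant. What remains has a concave logarithm.

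Inequality (6) applies to the following channels, which include $\Lambda_s$ for $0\le s\le1$.

DEFINITION 2 (Hard-core channel). Let $K_1,\dots,K_d:\mathcal H\to\mathcal K$ be a hard-core family. Let $Q\ge0$ be an operator on $\mathcal H$ that commutes with the $a_j$, and assume that each $\varphi_q=Q+K_q^*K_q$ has trace $1$. The associated *hard-core channel* is

$$(7)\qquad \Phi(\rho)=(\operatorname{tr}\rho)\,Q+\sum_{p,q=1}^d\rho_{pq}K_p^*K_q,\qquad \rho\in\mathbb C^{d\times d}.$$

Our second goal is to prove (2) and (3) for all channels (7). Their classical capacity turns out to be that of the classical-quantum channel $q\mapsto\varphi_q$.

Section 2 fixes the notation. Inequality (6) is proved in Section 3 and converted into a bound on output entropies in Section 4. The additivity theorem is the subject of Section 5. Section 6 treats (1) and some further examples.

1.2. *Motivation.* For a channel $\Phi$, put $S_\alpha^{\min}(\Phi)=\min_\rho S_\alpha(\Phi(\rho))$ and

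$$\chi(\Phi)=\sup\Big[S\Big(\sum_x\pi_x\Phi(\rho^x)\Big)-\sum_x\pi_xS(\Phi(\rho^x))\Big],$$

where the supremum runs over finite ensembles of input states. By the coding theorem of [10, 19],

$$(8)\qquad \mathcal C(\Phi)=\lim_{n\to\infty}\frac1n\chi(\Phi^{\otimes n}).$$

The additivity of $\chi$ and $S_\alpha^{\min}$ was once conjectured for all channels (see, e.g., [2]). Werner and Holevo [22] showed that (2) fails for $d=3$, $s=1$, $\Omega=\Lambda_1$ and $\alpha>4.79$. Hastings [9] later disproved the general conjecture at $\alpha=1$. Thus, the limit in (8) has to be evaluated channel by channel. A channel is called strongly additive when additivity holds with every second channel.

Two families of channels on $\mathbb C^d$ are singled out by symmetry. The depolarizing channels commute with unitary conjugations, and King [13] proved that they are strongly additive. The channels (1) turn conjugation by $U$ into conjugation by $\bar U$. The following was known about them.

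(i) For $s\le1/d$ they break entanglement, so that the theorems of Shor [20] and King [14] apply. For $d=2$ they are unital qubit channels, treated in [12].

(ii) Additivity holds for tensor products of Werner–Holevo channels, by the work of Matsumoto and Yura [17], Alicki and Fannes [1] and Wolf and Eisert [23]. These arguments reduce the problem to $\alpha=2$, where an arbitrary second channel is also allowed [15]. The reduction needs optimal outputs with flat spectrum, which excludes $0<s<1$ as well as a general $\Omega$.

(iii) The minimum output von Neumann entropy is additive for a product of *two* channels of the form (1). This is due to Fannes, Haegeman, Mosonyi and Vanpeteghem [7] and to Datta, Holevo and Suhov [6]. It does not determine the limit (8).

(iv) Strong additivity at $\alpha=1$ was recently established for the amplitude damping channel (see, e.g., [21]) and then for all qubit channels (see, e.g., [24]). Zhen and Wang [25] extended it to channels that have a qubit input or whose outputs on pure states have rank at most two. Their theorem is the closest to ours. Among the channels (1) with $d\ge3$, it covers the single case $d=3$, $s=1$.

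To our knowledge, then, the classical capacity of $\Lambda_s$ was unknown for all $d\ge3$ and $1/d<s<1$. The strong additivity of the Werner–Holevo channel itself was open for all $d\ge4$.

**2. Notation.** All Hilbert spaces are complex and finite-dimensional, scalar products are linear in the second variable, and logarithms are natural. The canonical basis of $\mathbb C^d$ is $e_1,\dots,e_d$, and $\rho_{pq}=\langle e_p,\rho e_q\rangle$. A channel is a completely positive trace preserving map.

Real powers of an operator $X\ge0$ are taken on its support, so that $\operatorname{tr}X^0$ is the rank of $X$. We write $S(X)=-\operatorname{tr}X\log X$, with $0\log0=0$, even when $X$ is not normalized. For a state $\rho$, we set $S_1(\rho)=S(\rho)$ and $S_\alpha(\rho)=(1-\alpha)^{-1}\log\operatorname{tr}\rho^\alpha$ if $\alpha\ne1$. Let

$$\varepsilon_\alpha=\begin{cases}1,&0\le\alpha<1,\\-1,&1<\alpha\le2.\end{cases}$$

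Then $S_\alpha(\rho)$ is an increasing function of $\varepsilon_\alpha\operatorname{tr}\rho^\alpha$.

Determinants on the zero space equal $1$. We use the concavity of $\log\det$ on positive definite operators, and Schur's formula

$$\det\begin{pmatrix}X_{11}&X_{12}\\X_{21}&X_{22}\end{pmatrix}=\det X_{22}\,\det(X_{11}-X_{12}X_{22}^{-1}X_{21}).$$

Two further standard facts are needed, both for $\alpha\in(0,2]\setminus\{1\}$. The Araki–Lieb–Thirring inequality [3] says that

$$(9)\qquad \varepsilon_\alpha\operatorname{tr}(G^{1/2}ZG^{1/2})^\alpha\ge\varepsilon_\alpha\operatorname{tr}(G^\alpha Z^\alpha),\qquad G,Z\ge0.$$

The function $\varepsilon_\alpha u^\alpha$ is operator concave on $[0,\infty)$ (see, e.g., [4]), and so Jensen's operator inequality [8] gives

$$(10)\qquad \varepsilon_\alpha\Big(\sum_kF_k^*Z_kF_k\Big)^\alpha\ge\varepsilon_\alpha\sum_kF_k^*Z_k^\alpha F_k$$

whenever $Z_k\ge0$ and $\sum_kF_k^*F_k=I$.

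**3. A determinant inequality for general hard-core families.** In this section $M_1,\dots,M_d$ is an arbitrary hard-core family. We factorize the determinant with respect to two sites, and then deduce (6) by induction.

3.1. *Elimination of two sites.* Relations (5) are preserved if we multiply the $M_q$ by scalars, or if we discard an index $q$ together with $a_q$, $b_q$ and $M_q$. They also imply

$$M_q(I-2a_j)=(-1)^{\delta_{jq}}(I-2b_j)M_q.$$

Therefore, the self-adjoint unitaries $U_J=\prod_{j\in J}(I-2a_j)$ satisfy

$$(11)\qquad 2^{-d}\sum_{J\subset\{1,\dots,d\}}U_JM_p^*M_qU_J=\delta_{pq}M_q^*M_q.$$

In particular, $\operatorname{tr}M_p^*M_q=0$ for $p\ne q$.

LEMMA 1. *Let $d\ge2$. For $x,y\ge0$, put*

$$M(x,y)=\sqrt x\,M_1+\sqrt y\,M_2+\sum_{q\ge3}M_q.$$

*There exist a constant $c>0$, a fixed operator $C$, and operators $A(x,y)\ge I$ and $B(x,y)\ge I$ that are affine in $(x,y)$, such that*

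$$(12)\qquad \det\big(I+M(x,y)^*M(x,y)\big)=c\,\det A(x,y)\,\det\big(B(x,y)+xy\,CA(x,y)^{-1}C^*\big).$$

PROOF. For $i,j\in\{0,1\}$, let $\mathcal H_{ij}$ be the subspace on which $a_1=i$ and $a_2=j$. Set

$$\mathcal H_0=\mathcal H_{00},\qquad \mathcal H_1=\mathcal H_{10}\oplus\mathcal H_{01},\qquad \mathcal H_2=\mathcal H_{11},$$

and decompose $\mathcal K$ in the same way by means of $b_1$ and $b_2$. By (5), the operator $L=\sum_{q\ge3}M_q$ maps $\mathcal H_{ij}$ into $\mathcal K_{ij}$. Moreover, $M_1$ maps $\mathcal H_{0j}$ into $\mathcal K_{1j}$ and vanishes on $\mathcal H_{1j}$, while $M_2$ maps $\mathcal H_{i0}$ into $\mathcal K_{i1}$ and vanishes on $\mathcal H_{i1}$. Thus,

$$M(x,y)=\begin{pmatrix}L_0&0&0\\U&L_1&0\\0&V&L_2\end{pmatrix},$$

where $L_k$ is the restriction of $L$ to $\mathcal H_k$, and $U$, $V$ are the restrictions of $\sqrt xM_1+\sqrt yM_2$ to $\mathcal H_0$, $\mathcal H_1$.

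The left-hand side of (12) is the determinant of the operator

$$D=\begin{pmatrix}I&-M(x,y)^*\\M(x,y)&I\end{pmatrix}$$

on $\mathcal H\oplus\mathcal K$. The block of $D$ on $\mathcal H_1\oplus\mathcal K_1$ has determinant $c=\det(I+L_1^*L_1)$. With $P=(I+L_1^*L_1)^{-1}$ and $P'=(I+L_1L_1^*)^{-1}$, its inverse is

$$\begin{pmatrix}I&-L_1^*\\L_1&I\end{pmatrix}^{-1}=\begin{pmatrix}P&PL_1^*\\-L_1P&P'\end{pmatrix}.$$

Put $Z=-VPL_1^*U$. The Schur complement of this block, written on $\mathcal K_0\oplus\mathcal H_0\oplus\mathcal K_2\oplus\mathcal H_2$, is

$$\begin{pmatrix}I&L_0&0&0\\-L_0^*&I+U^*P'U&-Z^*&0\\0&Z&I+VPV^*&L_2\\0&0&-L_2^*&I\end{pmatrix}.$$

Eliminating the two identity blocks in the corners, we obtain

$$(13)\qquad \det D=c\det\begin{pmatrix}A&-Z^*\\Z&B\end{pmatrix}=c\,\det A\,\det(B+ZA^{-1}Z^*),$$

where

$$A=I+L_0^*L_0+U^*P'U,\qquad B=I+L_2L_2^*+VPV^*.$$

We still have to identify the dependence on $(x,y)$. Since $L_1$ respects the decompositions of $\mathcal H_1$ and $\mathcal K_1$, so do $P$ and $P'$. Now $M_1\mathcal H_0\subset\mathcal K_{10}$ and $M_2\mathcal H_0\subset\mathcal K_{01}$, whence

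$$U^*P'U=xM_1^*P'M_1+yM_2^*P'M_2\qquad\text{on }\mathcal H_0.$$

Likewise, $M_1^*\mathcal K_2\subset\mathcal H_{01}$ and $M_2^*\mathcal K_2\subset\mathcal H_{10}$, whence

$$VPV^*=xM_1PM_1^*+yM_2PM_2^*\qquad\text{on }\mathcal K_2.$$

So $A$ and $B$ are affine. Finally, $PL_1^*M_1$ maps $\mathcal H_0$ into $\mathcal H_{10}$, where $M_1$ vanishes, and $PL_1^*M_2$ maps $\mathcal H_0$ into $\mathcal H_{01}$, where $M_2$ vanishes. Hence $Z=\sqrt{xy}\,C$ with

$$C=-(M_1PL_1^*M_2+M_2PL_1^*M_1)\big|_{\mathcal H_0},$$

and (13) becomes (12). $\square$

3.2. *Determinants and traces.*

THEOREM 1. *Let $M_1,\dots,M_d$ be a hard-core family with sum $M$, and let $N$ be a positive definite operator on $\mathcal H$ commuting with $a_1,\dots,a_d$. Then (6) holds for all $\lambda_1,\dots,\lambda_d>0$ with $\sum_q\lambda_q=1$.*

PROOF. The operators $M_qN^{-1/2}$ also satisfy (5). After subtracting $\log\det N$ from both sides of (6), we may therefore assume that $N=I$. Write $\ell(T)=\log\det(I+T^*T)$. The claim reads

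$$\ell(M)\ge\sum_q\lambda_q\,\ell(\lambda_q^{-1/2}M_q).$$

We argue by induction on $d$, the case $d=1$ being trivial. For $d\ge2$, take $c$, $A$, $B$ from Lemma 1 and define

$$g(x,y)=\log c+\log\det A(x,y)+\log\det B(x,y).$$

This function is concave on $[0,\infty)^2$. By (12), we have $\ell(M(x,y))\ge g(x,y)$, with equality when $xy=0$. Put $\mu=\lambda_1+\lambda_2$. Since

$$(1,1)=\frac{\lambda_1}{\mu}\Big(\frac{\mu}{\lambda_1},0\Big)+\frac{\lambda_2}{\mu}\Big(0,\frac{\mu}{\lambda_2}\Big),$$

it follows that

$$(14)\qquad \ell(M)\ge g(1,1)\ge\sum_{i=1}^2\frac{\lambda_i}{\mu}\,\ell\Big(\sqrt{\mu/\lambda_i}\,M_i+\sum_{q\ge3}M_q\Big).$$

For $i=1,2$, the operators $\sqrt{\mu/\lambda_i}\,M_i,M_3,\dots,M_d$ form a hard-core family with $d-1$ members. The induction hypothesis with the weights $\mu,\lambda_3,\dots,\lambda_d$ gives

$$\ell\Big(\sqrt{\mu/\lambda_i}\,M_i+\sum_{q\ge3}M_q\Big)\ge\mu\,\ell(\lambda_i^{-1/2}M_i)+\sum_{q\ge3}\lambda_q\,\ell(\lambda_q^{-1/2}M_q).$$

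Inserting this into (14) proves the claim. $\square$

We pass from determinants to entropies by integration. Tang, Zhu, Bai and Wang [21] used this device, and determinants with a skew-adjoint part, to prove an entropy inequality for triangular block matrices.

PROPOSITION 1. *Keep the assumptions of Theorem 1, but suppose only that $N\ge0$. Set $X=N+M^*M$ and $X_q=N+\lambda_q^{-1}M_q^*M_q$. Then*

$$(15)\qquad S(X)\ge\sum_q\lambda_qS(X_q)$$

*and, for every $\alpha\in[0,2]\setminus\{1\}$,*

$$(16)\qquad \varepsilon_\alpha\operatorname{tr}X^\alpha\ge\varepsilon_\alpha\sum_q\lambda_q\operatorname{tr}X_q^\alpha.$$

PROOF. By (11),

$$(17)\qquad \operatorname{tr}X=\sum_q\lambda_q\operatorname{tr}X_q.$$

Theorem 1, with $N+tI$ in place of $N$, shows that

$$(18)\qquad \operatorname{tr}\log(I+X/t)\ge\sum_q\lambda_q\operatorname{tr}\log(I+X_q/t),\qquad t>0.$$

By scaling, there are constants $c_\alpha\in(0,\infty)$ such that, for all $u\ge0$,

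$$\varepsilon_\alpha c_\alpha u^\alpha=\begin{cases}\displaystyle\int_0^\infty\log(1+u/t)\,t^{\alpha-1}\,dt,&0<\alpha<1,\\[3mm]\displaystyle\int_0^\infty\big(\log(1+u/t)-u/t\big)\,t^{\alpha-1}\,dt,&1<\alpha<2.\end{cases}$$

Thus, (17) and (18) yield (16) in these two ranges. The cases $\alpha=0$ and $\alpha=2$ follow by taking limits. To get (15), subtract (17) from (16) with $\alpha<1$, divide by $1-\alpha$ and let $\alpha\uparrow1$. $\square$

The restriction $\alpha\le2$ in (16) cannot be removed; see Remark 1 below.

**4. Hard-core channels with a reference system.** Let $\Phi$ be given by (7). Consider a state $\sigma=\sum_{p,q}|e_p\rangle\langle e_q|\otimes\sigma_{pq}$ on $\mathbb C^d\otimes\mathcal R$, where $\mathcal R$ is any Hilbert space, and put

$$(19)\qquad \lambda_q=\operatorname{tr}\sigma_{qq},\qquad \sigma_q=\sigma_{qq}/\lambda_q,\qquad \sigma_{\mathcal R}=\sum_q\lambda_q\sigma_q.$$

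Indices with $\lambda_q=0$ are omitted from all sums. Define $V_q:\mathcal R\to\mathbb C^d\otimes\mathcal R$ by $V_qr=\sigma^{1/2}(e_q\otimes r)$. Then $V_p^*V_q=\sigma_{pq}$, and so

$$(20)\qquad (\Phi\otimes\mathrm{id})(\sigma)=Q\otimes\sigma_{\mathcal R}+M^*M,\qquad M=\sum_qK_q\otimes V_q.$$

This confirms that $\Phi$ is completely positive. It preserves the trace by (11).

We shall bound the entropy of (20) in terms of the states obtained by measuring the input in the basis $(e_q)$. Bounds of this kind were proposed by King [11] as a route to additivity.

THEOREM 2. *Let $\omega=(\Phi\otimes\mathrm{id})(\sigma)$, with the notation (19). Then*

$$(21)\qquad S(\omega)\ge\sum_q\lambda_q\big(S(\varphi_q)+S(\sigma_q)\big)$$

*and, for every $\alpha\in[0,2]\setminus\{1\}$,*

$$(22)\qquad \varepsilon_\alpha\operatorname{tr}\omega^\alpha\ge\varepsilon_\alpha\sum_q\lambda_q\Big[\operatorname{tr}(\varphi_q^{\alpha-1}Q)\operatorname{tr}\sigma_{\mathcal R}^\alpha+\operatorname{tr}(\varphi_q^{\alpha-1}K_q^*K_q)\operatorname{tr}\sigma_q^\alpha\Big].$$

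Proposition 1 will reduce the problem to separable operators, for which we need one more lemma. It is a variant of the estimates of Shor [20] and King [14] for entanglement-breaking channels. The use of (9) for this purpose comes from [14].

LEMMA 2. *Let $A_1,\dots,A_m\ge0$ act on $\mathcal H$, and let $B_1,\dots,B_m$ be states on $\mathcal R$. Put $A=\sum_kA_k$ and $Y=\sum_kA_k\otimes B_k$. Then*

$$(23)\qquad S(Y)\ge S(A)+\sum_k(\operatorname{tr}A_k)S(B_k)$$

*and, for every $\alpha\in[0,2]\setminus\{1\}$,*

$$(24)\qquad \varepsilon_\alpha\operatorname{tr}Y^\alpha\ge\varepsilon_\alpha\sum_k\operatorname{tr}(A^{\alpha-1}A_k)\operatorname{tr}B_k^\alpha.$$

PROOF. Restricting to the support of $A$, we may assume that $A$ is invertible. The operators $E_k=A^{-1/2}A_kA^{-1/2}$ have sum $I$, and

$$Y=(A^{1/2}\otimes I)\,Z\,(A^{1/2}\otimes I),\qquad Z=\sum_k(E_k^{1/2}\otimes I)(I\otimes B_k)(E_k^{1/2}\otimes I).$$

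For $\alpha>0$, inequalities (9) and (10) give

$$\varepsilon_\alpha\operatorname{tr}Y^\alpha\ge\varepsilon_\alpha\operatorname{tr}\big((A^\alpha\otimes I)Z^\alpha\big)\ge\varepsilon_\alpha\sum_k\operatorname{tr}(A^\alpha E_k)\operatorname{tr}B_k^\alpha,$$

which is (24). The case $\alpha=0$ follows in the limit. The function

$$\alpha\mapsto\operatorname{tr}Y^\alpha-\sum_k\operatorname{tr}(A^{\alpha-1}A_k)\operatorname{tr}B_k^\alpha$$

is therefore nonnegative on $(0,1)$, and it vanishes at $1$. So its derivative at $1$ is nonpositive, which is (23). $\square$

PROOF OF THEOREM 2. If $\lambda_q=0$, then $V_q=0$ and we discard the index $q$. The remaining operators $M_q=K_q\otimes V_q$ form a hard-core family for the projections $a_j\otimes I$ and $b_j\otimes I$. Moreover, $N=Q\otimes\sigma_{\mathcal R}$ commutes with every $a_j\otimes I$. By (20), Proposition 1 applies with $X=\omega$ and

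$$X_q=Q\otimes\sigma_{\mathcal R}+K_q^*K_q\otimes\sigma_q.$$

Each $X_q$ has the form treated in Lemma 2, with $A=\varphi_q$. Hence (16) and (24) give (22). Similarly, with $\kappa=\operatorname{tr}Q$, inequalities (15) and (23) give

$$S(\omega)\ge\sum_q\lambda_qS(\varphi_q)+\kappa S(\sigma_{\mathcal R})+(1-\kappa)\sum_q\lambda_qS(\sigma_q).$$

Since $S(\sigma_{\mathcal R})\ge\sum_q\lambda_qS(\sigma_q)$ by concavity, (21) follows. $\square$

**5. Additivity.** We now take the reference system to be the output of a second channel.

THEOREM 3. *Let $\Phi$ be a hard-core channel and let $\Omega$ be any channel. For every $\alpha\in[0,2]$, we have $S_\alpha^{\min}(\Phi)=\min_qS_\alpha(\varphi_q)$ and*

$$(25)\qquad S_\alpha^{\min}(\Phi\otimes\Omega)=S_\alpha^{\min}(\Phi)+S_\alpha^{\min}(\Omega).$$

*Furthermore,*

$$(26)\qquad \chi(\Phi\otimes\Omega)=\chi(\Phi)+\chi(\Omega),\qquad \mathcal C(\Phi\otimes\Omega)=\mathcal C(\Phi)+\mathcal C(\Omega),$$

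*and*

$$(27)\qquad \mathcal C(\Phi)=\chi(\Phi)=\max_\lambda\Big[S\Big(\sum_q\lambda_q\varphi_q\Big)-\sum_q\lambda_qS(\varphi_q)\Big],$$

*where $\lambda$ ranges over the probability vectors in $\mathbb R^d$.*

PROOF. Let $\rho$ be an input state of $\Phi\otimes\Omega$. Write its diagonal blocks as $\lambda_q\rho_q$, where the $\rho_q$ are input states of $\Omega$. We apply Theorem 2 to $\sigma=(\mathrm{id}\otimes\Omega)(\rho)$. Then $\omega=(\Phi\otimes\Omega)(\rho)$, and both $\sigma_q=\Omega(\rho_q)$ and $\sigma_{\mathcal R}$ are outputs of $\Omega$.

Suppose that $\alpha\ne1$, and set $\nu=\exp((1-\alpha)S_\alpha^{\min}(\Omega))$. Every output $\tau$ of $\Omega$ satisfies $\varepsilon_\alpha\operatorname{tr}\tau^\alpha\ge\varepsilon_\alpha\nu$. The two coefficients in the bracket of (22) are nonnegative and have sum $\operatorname{tr}\varphi_q^\alpha$. Consequently,

$$\varepsilon_\alpha\operatorname{tr}\omega^\alpha\ge\nu\sum_q\lambda_q\,\varepsilon_\alpha\operatorname{tr}\varphi_q^\alpha\ge\nu\min_q\big(\varepsilon_\alpha\operatorname{tr}\varphi_q^\alpha\big).$$

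In other words,

$$(28)\qquad S_\alpha(\omega)\ge\min_qS_\alpha(\varphi_q)+S_\alpha^{\min}(\Omega).$$

For $\alpha=1$, (28) follows from (21). Since $\varphi_q=\Phi(|e_q\rangle\langle e_q|)$, a product input attains equality in (28). Choosing $\Omega$ one-dimensional identifies $S_\alpha^{\min}(\Phi)$, and (25) follows.

Denote the maximum in (27) by $\chi_0$. Let $(\pi_x,\rho^x)$ be an input ensemble for $\Phi\otimes\Omega$, with outputs $\omega^x$, and define $\lambda_q^x$ and $\rho_q^x$ as above. Let $\bar\rho'$ and $\bar\rho''$ be the marginals of $\sum_x\pi_x\rho^x$ on the inputs of $\Phi$ and $\Omega$. Then

$$\bar\lambda_q:=\sum_x\pi_x\lambda_q^x=\bar\rho'_{qq},\qquad \sum_{x,q}\pi_x\lambda_q^x\rho_q^x=\bar\rho''.$$

By (11), and because $Q$ commutes with the $U_J$, the average of the states $U_J\Phi(\bar\rho')U_J$ is $\sum_q\bar\lambda_q\varphi_q$. Subadditivity and concavity of the entropy thus give

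$$S\Big(\sum_x\pi_x\omega^x\Big)\le S(\Phi(\bar\rho'))+S(\Omega(\bar\rho''))\le S\Big(\sum_q\bar\lambda_q\varphi_q\Big)+S(\Omega(\bar\rho'')).$$

On the other hand, (21) gives

$$\sum_x\pi_xS(\omega^x)\ge\sum_q\bar\lambda_qS(\varphi_q)+\sum_{x,q}\pi_x\lambda_q^xS(\Omega(\rho_q^x)).$$

Subtracting, we obtain $\chi(\Phi\otimes\Omega)\le\chi_0+\chi(\Omega)$. Product ensembles give the reverse inequality. Taking $\Omega$ one-dimensional shows that $\chi(\Phi)=\chi_0$, which proves the first identity in (26). By iteration,

$$\chi(\Phi^{\otimes n}\otimes\Omega^{\otimes n})=n\chi_0+\chi(\Omega^{\otimes n}).$$

The assertions about $\mathcal C$ now follow from (8). $\square$

**6. Transpose depolarizing channels and other examples.** We return to the family (1).

EXAMPLE 1. Let $\mathcal H=\mathbb C^d$ and $\mathcal K=\wedge^2\mathbb C^d$, with orthonormal basis $(e_p\wedge e_q)_{p<q}$. Let $a_j=|e_j\rangle\langle e_j|$, and let $b_j$ project onto the span of the vectors $e_j\wedge e_p$. The operators $W_qx=e_q\wedge x$ satisfy (5), and

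$$(31)\qquad W_p^*W_q=\delta_{pq}I-|e_q\rangle\langle e_p|.$$

Hence $\sum_{p,q}\rho_{pq}W_p^*W_q=(\operatorname{tr}\rho)I-\rho^\top$. For $0\le s\le1$, the channel $\Lambda_s$ is therefore of the form (7), with

$$K_q=\sqrt{\frac{s}{d-s}}\,W_q,\qquad Q=\frac{1-s}{d-s}\,I.$$

THEOREM 4. *Let $d\ge2$ and $-1\le s\le1$. Then (2) and (3) hold for every channel $\Omega$, and the classical capacity of $\Lambda_s$ is given by (4). Moreover, any code for $\Lambda_s^{\otimes n}$ with at least $e^{nr}$ equiprobable messages has average success probability at most*

$$(32)\qquad \exp\Big(-n\,\frac{\alpha-1}{\alpha}\big(r-\log d+S_\alpha^{\min}(\Lambda_s)\big)\Big),\qquad 1<\alpha\le2.$$

*In particular, this probability decays exponentially in $n$ whenever $r>\mathcal C(\Lambda_s)$.*

PROOF. Every pure input produces an output with spectrum $(1-s,1,\dots,1)/(d-s)$. By the concavity of $S$ and of $\varepsilon_\alpha\operatorname{tr}X^\alpha$, such an output attains $S_\alpha^{\min}(\Lambda_s)$. The outputs of $e_1,\dots,e_d$ have average $I/d$. Hence

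$$\chi(\Lambda_s)=\log d-S_1^{\min}(\Lambda_s),$$

and this is the right-hand side of (4). For $s\ge0$, assertions (2)–(4) now follow from Theorem 3 and Example 1.

For $s<0$ the channel breaks entanglement, and we recall the argument of [14, 20] in the present range of $\alpha$. Integration over the unit sphere of $\mathbb C^d$, with its uniform probability measure, gives

$$(\operatorname{tr}\rho)I+\rho^\top=d(d+1)\int\langle v,\rho v\rangle\,|\bar v\rangle\langle\bar v|\,dv.$$

By Carathéodory's theorem, $\Lambda_s$ is thus a finite sum $\rho\mapsto\sum_k\operatorname{tr}(F_k\rho)\tau_k$, where the $\tau_k$ are states, $F_k\ge0$ and $\sum_kF_k=I$. Consider a joint input with marginals $\rho'$ and $\rho''$. Its output has the form $\omega=\sum_kw_k\tau_k\otimes\Omega(\rho_k)$, with probabilities $w_k$ and states $\rho_k$ such that

$$\sum_kw_k\tau_k=\Lambda_s(\rho'),\qquad\sum_kw_k\rho_k=\rho''.$$

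Lemma 2 yields

$$S_\alpha(\omega)\ge S_\alpha(\Lambda_s(\rho'))+S_\alpha^{\min}(\Omega),\qquad S(\omega)\ge S_1^{\min}(\Lambda_s)+\sum_kw_kS(\Omega(\rho_k)).$$

The first inequality gives (2). The average output of an ensemble has entropy at most $\log d+S(\Omega(\bar\rho''))$. So the second inequality gives (3) as in the proof of Theorem 3, and (4) follows from (8).

For (32) we follow König and Wehner [16]. Let the code have outputs $\omega_1,\dots,\omega_m$ and decoding measurement $E_1,\dots,E_m$, and put $\beta=\alpha/(\alpha-1)$. By Hölder's inequality, the bounds $0\le E_i\le I$, and repeated use of (2),

$$\operatorname{tr}(E_i\omega_i)\le(\operatorname{tr}E_i)^{1/\beta}\exp\big(-nS_\alpha^{\min}(\Lambda_s)/\beta\big).$$

Since $\sum_i\operatorname{tr}E_i=d^n$, concavity gives $m^{-1}\sum_i(\operatorname{tr}E_i)^{1/\beta}\le(d^n/m)^{1/\beta}$. This proves (32). The last assertion holds because $\log d-S_\alpha^{\min}(\Lambda_s)\to\mathcal C(\Lambda_s)$ as $\alpha\downarrow1$. $\square$

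Theorem 3 does not require the full symmetry of (1), as the next example shows.

EXAMPLE 2. Let $w(p|q)$ be a classical channel on $\{1,\dots,d\}$ such that $\gamma_{pq}=w(p|q)-w(p|p)\ge0$ for all $p,q$. Let $\Gamma$ be a Hermitian matrix with $|\Gamma_{pq}|^2\le\gamma_{pq}\gamma_{qp}$, and define

$$\Phi(\rho)=\sum_{p,q}w(p|q)\rho_{qq}\,|e_p\rangle\langle e_p|+\sum_{p\ne q}\Gamma_{pq}\rho_{qp}\,|e_p\rangle\langle e_q|.$$

Let $\mathcal K$ be the direct sum of one copy of $\mathbb C^2$ for each pair $\{p,q\}$ of distinct indices. In that copy, choose vectors $u_{pq}$ and $u_{qp}$ with squared norms $\gamma_{pq}$ and $\gamma_{qp}$ and with $\langle u_{pq},u_{qp}\rangle=\Gamma_{pq}$. Set $K_qe_p=u_{pq}$ for $p\ne q$, $K_qe_q=0$ and $Q=\sum_pw(p|p)|e_p\rangle\langle e_p|$. Take $a_j$ as in Example 1, and let $b_j$ project onto the copies whose pair contains $j$. Then (5) and (7) hold. By Theorem 3, $\Phi$ is strongly additive, and $\mathcal C(\Phi)$ is the Shannon capacity of $w$, whatever the choice of $\Gamma$.

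EXAMPLE 3. The fermionic creation operators $\wedge^k\mathbb C^d\to\wedge^{k+1}\mathbb C^d$ satisfy (5) with the projections onto occupied sites. The annihilation operators satisfy (5) with the projections onto empty sites. Direct sums of hard-core families are again hard-core. Hence Theorem 3 applies to the channels built from these operators, such as the Grassmann channels of [5]. Annihilation on $\wedge^1\mathbb C^d$ gives the channels $\rho\mapsto u\rho+(1-u)(\operatorname{tr}\rho)\tau$, where $0\le u\le1$ and $\tau$ is a diagonal state. For $\tau=I/d$ and $1\le\alpha\le2$, we recover a case of King's theorem [13].

REMARK 1. Inequality (16), with $\varepsilon_\alpha=-1$, fails for every $\alpha>2$. Take $d=3$, $N=0$, $\lambda_q=1/3$ and $M_q=W_q\otimes\Sigma_q$, where the $\Sigma_q$ are the Pauli matrices. By (31) and the anticommutation relations,

$$X=I+\sum_{p,q}|e_q\rangle\langle e_p|\otimes\Sigma_q\Sigma_p=I+3\Pi,$$

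where $\Pi$ is a projection of rank $2$ on $\mathbb C^6$. Each $X_q$ is three times a projection of rank $4$. The ratio

$$\frac{\operatorname{tr}X^\alpha}{\operatorname{tr}X_q^\alpha}=\frac12\Big(\frac43\Big)^\alpha+3^{-\alpha}$$

is strictly convex in $\alpha$ and equals $1$ at $\alpha=1$ and $\alpha=2$. So it exceeds $1$ for $\alpha>2$.

REMARK 2. By [22], some upper bound on $\alpha$ is necessary in (2). We do not determine the best one. Our argument also leaves open the mixtures of $\Lambda_1$ with the identity channel, which are discussed in [18].
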